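# A scale-sharp threshold for blow-up suppression in the 2D parabolic–parabolic Patlak–Keller–Segel–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong Couette flow $(Ay,0)$ prevents blow-up in the fully parabolic Patlak–Keller–Segel–Navier–Stokes system on $\mathbb T\times\mathbb R$. For large data, the amplitude required by Chen–Cui–Wang–Zhang (2026) is exponential in $\|c_{\rm in}\|_{H^2}^2$. We determine the correct scaling of this amplitude. The solution is global and bounded as soon as discs of radius $A^{-1/2}$ initially carry little mass and the initial vorticity perturbation is small compared with $A^{1-1/p}$ in $L^2\cap L^p$, for some $2\le p<\infty$. The required smallness is polynomial in the mass and in $\|c_{\rm in}\|_{L^\infty}$, and no derivative of $c_{\rm in}$ enters. Conversely, we construct data concentrated at the scale $A^{-1/2}$ which blow up in finite time in the absence of buoyancy. With buoyancy, they blow up or reach a density exponentially large in $A^{1/3}$. The proofs rest on a pointwise hypocoercive estimate over short time windows and on an energy–dissipation inequality that needs no radial symmetry.

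## 1. Introduction

The fully parabolic Patlak–Keller–Segel (PKS) system
$$\partial_tn=\Delta n-\nabla\cdot(n\nabla c),\qquad \partial_tc=\Delta c-c+n\tag{1.1}$$
describes cells of density $n$ that move up the gradient of a signal $c$ which they secrete. In the plane, solutions of mass below $8\pi$ are global [6], while larger masses can collapse [12, 19]. We place the cells in a viscous fluid on $\Omega=\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$:
$$\begin{cases}\partial_tn+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\ \partial_tc+v\cdot\nabla c=\Delta c-c+n,\\ \partial_tv+v\cdot\nabla v+\nabla P=\Delta v+(0,gn),\qquad\nabla\cdot v=0.\end{cases}\tag{1.2}$$
Here $g\in[0,1]$ is the strength of buoyancy, and $g=1$ is the system of [7, 24]. The mass $M=\|n_{\rm in}\|_{L^1}$ is conserved. Three lines of earlier work are relevant.

**Suppression by a prescribed flow.** For parabolic–elliptic models, blow-up is prevented by strong mixing flows (Kiselev–Xu [14]) and by strong shear flows (Bedrossian–He [3]). In the fully parabolic case a shear also steepens $c$. He [11] treated monotone shears when the initial chemical gradient is small.

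**The coupled system.** Without a background flow, Du–Wang–Zhang [9] proved boundedness in bounded domains for mass below $4\pi$. Near Couette flow, Zeng–Zhang–Zi [24] allowed any mass but required the $x$-dependent part of $\nabla c_{\rm in}$ to be small. Chen–Cui–Wang–Zhang [7] removed this condition, and theirs is the result closest to ours. Their threshold for $A$ contains a factor $\exp(C\|c_{\rm in}\|_{H^2}^2)$ and powers larger than six of $\|n_{\rm in}\|_{H^2}$ and $\|u_{\rm in}\|_{H^3}$. For the parabolic–elliptic system on $\mathbb R^2$, Chen–Wang–Yang [8] obtained a threshold given by the ninth power of an anisotropic norm, and asked for the optimal amplitude.

**Finite-time blow-up.** The collapsing solutions of (1.1) in [12, 19] are radial. So are those produced by the energy–dissipation method of Winkler [23] and Mizoguchi–Winkler [17], whose key inequality was recently sharpened to a logarithmic one by Mao–Liu–Li [15]. Without symmetry, Horstmann–Wang [13] obtained solutions that become unbounded in finite or infinite time. Since a shear destroys radial symmetry, these results give no lower bound on the amplitude needed for suppression.

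This leads to the question studied here.

> *How large must $A$ be, in terms of the data, for Couette flow to prevent collapse?*

Write $v=(Ay,0)+u$ with $A\ge1$, and set $\omega=\partial_yu_1-\partial_xu_2$. We do not rescale time. With $D_t=\partial_t+v\cdot\nabla$ and $\mathcal L=D_t-\Delta$, system (1.2) gives
$$\mathcal Ln=-\nabla\cdot(n\nabla c),\qquad \mathcal Lc+c=n,\qquad \mathcal L\omega=-g\,\partial_xn.\tag{1.3}$$
We write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=f-f_0$. As in [7], the data satisfy
$$0\le n_{\rm in}\in L^1\cap H^2,\qquad 0\le c_{\rm in}\in H^2\cap W^{1,\infty},\qquad u_{\rm in}\in H^3,\quad\nabla\cdot u_{\rm in}=0.\tag{1.4}$$
This regularity is used only to provide a local strong solution on a maximal interval $[0,T_{\max})$. We abbreviate $\|\cdot\|_{L^q}$ to $\|\cdot\|_q$.

**Theorem 1.1.** *For every $p\in[2,\infty)$ there are $\kappa,C,a>0$ with the following property. Assume (1.4), let $0\le g\le1$ and $L\ge2+M+\|c_{\rm in}\|_\infty$, and set $\varepsilon=L^{-\kappa}$. If*
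$$A\ge\varepsilon^{-1},\qquad \sup_{z\in\Omega}\int_{B(z,A^{-1/2})}n_{\rm in}\le\varepsilon,\qquad \|\omega_{\rm in}\|_2+\|\omega_{\rm in}\|_p\le\varepsilon A^{1-1/p},\tag{1.5}$$
*then $T_{\max}=\infty$, and for all $t>0$,*
$$\begin{gathered}\|n(t)\|_\infty\le L^\kappa\big(A+\min\{t^{-1},\|n_{\rm in}\|_\infty\}\big),\qquad \|c(t)\|_\infty\le CL\log A,\\ \|\nabla c(t)\|_\infty\le CL(A+t^{-1})^{1/2},\qquad\|\nabla u(t)\|_\infty\le A+t^{-1}.\end{gathered}\tag{1.6}$$
*Moreover, with $C_*$ depending only on $p$, $A$, $L$ and $\|u_{\rm in}\|_2+\|c_{\rm in}\|_2$,*
$$\|u(t)\|_2+e^{aA^{2/3}t}\|(n_{\neq},c_{\neq},\omega_{\neq})(t)\|_2\le C_*\qquad(t\ge1/A).\tag{1.7}$$
*In particular, $\|n\|_{L^\infty L^\infty}+\|c\|_{L^\infty W^{1,\infty}}+\|u\|_{L^\infty L^\infty}<\infty$.*

A disc of radius $A^{-1/2}$ carries mass at most $(\pi/A)^{1-1/p}\|n_{\rm in}\|_p$. This gives an explicit threshold.

**Corollary 1.2.** *The conclusions of Theorem 1.1 hold whenever*
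$$A\ge L^{2\kappa+4}\big(1+\|n_{\rm in}\|_p+\|\omega_{\rm in}\|_2+\|\omega_{\rm in}\|_p\big)^{\frac p{p-1}}.\tag{1.8}$$

Our second theorem is the converse.

**Theorem 1.3.** *Let $8\pi<M<16\pi$. There are nonnegative $n_*,c_*\in C_c^\infty(B_1)$ with $\int n_*=M$, and constants $C_\sharp,\eta>0$, such that for every $\lambda\ge1$ the solution with data*
$$n_{\rm in}(z)=\lambda^2n_*(\lambda z),\qquad c_{\rm in}(z)=c_*(\lambda z),\qquad u_{\rm in}=0$$
*has the following properties.*

1. *If $A\ge C_\sharp\lambda^2$ and $0\le g\le1$, it is global and $\|n\|_{L^\infty L^\infty}\le C_\sharp A$.*
2. *If $A\le\lambda^2$ and $g=0$, then $T_{\max}\le\lambda^{-2}$ and $n$ is unbounded as $t\to T_{\max}$.*
3. *If $A\le\lambda^2$ and $0<g\le1$, then either $T_{\max}\le\lambda^{-2}$ or*
$$\sup_{t\le\lambda^{-2}}\|n(t)\|_\infty\ge\lambda^2\exp\big(\eta(\lambda/g)^{2/3}\big).$$

**Remark 1.4.** Theorem 1.1 contains the global boundedness result of [7]. The threshold is now polynomial, and $\nabla c_{\rm in}$ may be arbitrarily large in terms of $A$. Since $p$ is arbitrary, velocity perturbations of size $A^\beta$ in $H^3$ are allowed for every $\beta<1$. The Sobolev stability theory of Couette flow [16, 22] reaches $\beta=2/3$.

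**Remark 1.5.** In Theorem 1.3, $L$ is independent of $\lambda$, and $\|n_{\rm in}\|_p^{p/(p-1)}$ is a constant multiple of $\lambda^2$. Hence the exponents in the radius $A^{-1/2}$ and in (1.8) are optimal, even if the powers of $L$ are replaced by arbitrary functions of $L$. For $g=0$ they are optimal for global existence. For $g>0$ they are optimal for the bound (1.6), and indeed for any bound on $n$ that is polynomial in $A$ and $\|n_{\rm in}\|_\infty$.

**Remark 1.6.** For $g>0$ we do not decide which alternative occurs in Theorem 1.3(3). We have not optimized $\kappa$, and we do not claim that the vorticity condition in (1.5) is sharp on its own.

**Notations.**

- We write $z=(x,y)$, $|z|$ for the distance to the origin, $B_r=B(0,r)$ and $\log_+=\max\{\log,0\}$.
- We set $\theta(t)=\min\{t,A^{-1}\}$ and $\bar t=\min\{t,1\}$.
- $S(t,s)$ is the solution operator of $\mathcal Lf=0$. It includes transport by the full velocity $v$.
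- In Sections 3–6, constants $C$ depend only on $p$ and the Lebesgue exponents involved. In Sections 7–8 they depend only on $M$.

**Outline of the paper.** Section 2 states four propositions and deduces Theorem 1.1 from the first three. Section 3 contains the basic estimates. The propositions are proved in Sections 4–7, and Theorem 1.3 in Section 8.

## 2. Key ideas and proof strategy

### 2.1. Main difficulties and new ideas

Under (1.5), neither $u\cdot\nabla$ nor the chemotactic drift need be small on the enhanced dissipation time scale $A^{-2/3}$. We therefore do not separate zero and nonzero modes of $n$ and $c$ until global existence is known.

**Key observation 1. Short windows suffice.** In a time $\tau$ with $A^{-1}\ll\tau\le A^{-2/3}$, shear and diffusion spread a point mass over an area $A\tau^2$, rather than $\tau$. The gain $A\tau$ already defeats aggregation when it is a power of $L$. On such windows only $\|\nabla u\|_\infty$ has to be controlled. Iteration over time windows goes back, in this subject, to [14].

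**Key observation 2. A rough signal moves cells only a short distance.** Initially $|\nabla c|\le CLt^{-1/2}$. This is not square integrable in time, so the usual energy estimate fails. It is integrable, however, and a weight carried by the flow converts this fact into a polynomial bound.

**Key observation 3. The fluid need not stay near a shear flow in any fine sense.** Couette flow has constant vorticity, so $\omega$ solves a drift–diffusion equation whose source is controlled by $n$. An estimate at times of maximal enstrophy bounds $\omega$ for all time.

**Key observation 4. Below $16\pi$ there is only one core.** A smallest disc containing half of the mass can take over the role that the origin plays for radial solutions.

### 2.2. Parameters and the free energy

We choose $1\ll k\ll k'\ll\kappa$, in this order and depending only on $p$, and set
$$\gamma=\frac1{12p},\qquad\nu=L^{-3k/2}A,\qquad K=L^{k'},\qquad T_1=\frac KA,\qquad\delta=\varepsilon^{1/13}.\tag{2.1}$$
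The constants $C$ do not depend on $k,k',\kappa$. Since $L\ge2$, they can be absorbed by powers of $L$. We may assume $M>0$, since the estimates of $n$ are trivial otherwise.

For Theorem 1.3 we work on $\Omega_\lambda=(\mathbb R/2\pi\lambda\mathbb Z)\times\mathbb R$. Let $\Phi(s)=\int_0^s\log_+\sigma\,d\sigma$, and define
$$\mathcal F=\int\Big(\Phi(n)-nc+\tfrac12|\nabla c|^2+\tfrac12c^2\Big),\qquad\mathcal D=\int\big(n|\xi|^2+f^2\big),\tag{2.2}$$
where $\xi=\nabla(\log_+n-c)$ and $f=-\Delta c+c-n$.

### 2.3. Main steps of the proof

We use the local theory of [7, Lemma B.1]. Under (1.4) there is a unique maximal solution, with $n,c\ge0$ and conserved mass. On compact subintervals of $[0,T_{\max})$,
$$n\in C(L^1\cap H^2)\cap L^2H^3,\qquad c\in CH^2\cap L^2H^3\cap L^\infty W^{1,\infty},\qquad u\in CH^3.$$
If $T_{\max}<\infty$, then $\|n\|_\infty+\|c\|_{W^{1,\infty}}+\|u\|_\infty$ is unbounded as $t\to T_{\max}$. The lemma is stated for $g=1$. Its proof is unchanged when the linear forcing is multiplied by $g\in[0,1]$.

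In Steps 1–3 the hypotheses of Theorem 1.1 are in force, and $T<T_{\max}$.

**Step 1. Estimates for the fluid and the signal.**

**Proposition 2.1.** *If $\|n(t)\|_4\le\theta(t)^{-3/4}$ on $(0,T]$, then on $(0,T]$ we have $\|\omega(t)\|_2\le A$ and*
$$\|\nabla u(t)\|_\infty\le\delta A\big[(At)^{-1/2}+(A\bar t)^{-\gamma}\big],\qquad\|c(t)\|_\infty\le CL\log(2+A\bar t).\tag{2.3}$$

**Step 2. Estimates for the density.**

**Proposition 2.2.** *Suppose that*
$$\|n(t)\|_4\le\max\{t^{-1},\nu\}^{3/4}\qquad(0<t\le T).\tag{2.4}$$
*Then (2.4) holds with an extra factor $\frac34$ on the right, and (1.6) holds on $(0,T]$.*

**Step 3. Long-time estimates.**

**Proposition 2.3.** *If $T_{\max}=\infty$ and (2.4) holds for all $t>0$, then (1.7) holds.*

*Proof of Theorem 1.1.* Inequality (2.4) holds for small $T$, because $n$ is continuous in $L^4$. By Proposition 2.2 and continuity, (2.4) and (1.6) hold on $(0,T_{\max})$. Interpolation gives $\|n\|_2\le L\theta^{-1/2}$, so
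$$\tfrac d{dt}\|u\|_2\le A\|u\|_2+L\theta(t)^{-1/2}.\tag{2.5}$$
Since $\|u\|_\infty\le C\|u\|_2+C\|\nabla u\|_\infty$, the continuation criterion gives $T_{\max}=\infty$. Proposition 2.3 gives (1.7). The last assertion follows from (1.6) and (1.7) for $t\ge1$, and from the local theory for $t\le1$. ∎

**Step 4. An energy–dissipation inequality without symmetry.**

**Proposition 2.4.** *Let $8\pi<M<16\pi$. There is $C_M$ such that, for all $\lambda\ge1$, all $0\le n\in L^1\cap H^2(\Omega_\lambda)$ of mass $M$, and all $c\in H^2(\Omega_\lambda)$,*
$$\mathcal F\ge-C_M\log(2+\mathcal D).\tag{2.6}$$

For radial functions on a disc, and any mass, the corresponding inequality is due to Mao–Liu–Li [15], building on [17]. We follow those papers in reducing it to an estimate of the local mass in excess of $8\pi$.

## 3. Preliminaries

### 3.1. Estimates valid for every incompressible flow

Set $\mathcal I_s^tH=\int_s^tS(t,t')\nabla\cdot H(t')\,dt'$. In Lemmas 3.1–3.3, $\tau=t-s$ and suprema are taken over $[s,t]$.

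**Lemma 3.1.** *The operator $S(t,s)$ preserves positivity and is a contraction on each $L^q$. Moreover,*
$$\|S(t,s)f\|_r\le C\min\{\tau,1\}^{\frac1r-\frac1q}\|f\|_q\qquad(1\le q\le r\le\infty),\tag{3.1}$$
$$\|\mathcal I_s^tH\|_q\le2\|H\|_{L^2(s,t;L^q)}\qquad(q=2,4).\tag{3.2}$$
*If $\tau\le1$ and $2\le r<\infty$, then*
$$\|\mathcal I_s^tH\|_r\le C\sup\|H\|_2,\qquad\|\mathcal I_s^tH\|_\infty\le C\tau^{1/4}\sup\|H\|_4.\tag{3.3}$$
*The same holds on $\mathbb R^2$, and on $\Omega_\lambda$ uniformly in $\lambda\ge1$.*

*Proof.* The drift drops out of all $L^q$ energy identities. Estimate (3.1) is Nash's argument [18]: the inequality $\|f\|_2^2\le C\|f\|_1\|f\|_{H^1}$ gives the case $(q,r)=(1,2)$, and duality and interpolation give the rest.

For $F=\mathcal I_s^tH$, testing with $|F|^{q-2}F$ and using Young's inequality gives $\frac d{dt}\|F\|_q^2\le\frac{q-1}2\|H\|_q^2$. This proves (3.2). With $t_j=t-2^{-j}\tau$,
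$$\mathcal I_s^tH=\sum_{j\ge0}S(t,t_{j+1})\,\mathcal I_{t_j}^{t_{j+1}}H.\tag{3.4}$$
The $L^r$ norm of the $j$th term is at most $C(2^{-j}\tau)^{\frac12-\frac1q+\frac1r}\sup\|H\|_q$. Summing proves (3.3). ∎

### 3.2. Estimates that use the shear

Let $\varepsilon_0\in(0,1)$ be a small absolute constant. Call $[s,t]$ **admissible** if $\tau\le1$ and
$$(\rho+A\rho^2)\|\nabla u(s+\rho)\|_\infty\le\varepsilon_0\qquad(0<\rho\le\tau).$$
Subintervals of an admissible interval are admissible. We write $\nabla u=\mathcal R\omega$. The operator $\mathcal R$ is a matrix of second-order Riesz transforms, bounded on $L^q(\Omega)$ for $1<q<\infty$.

Estimate (3.5) below is a reverse Poincaré inequality of the kind known for the Kolmogorov operator [2]. Its proof uses the pointwise form [1] of the hypocoercive method [21]. What we need is its stability under the perturbation $u$.

**Lemma 3.2.** *Let $[s,t]$ be admissible and $S=S(t,s)$. Then*
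$$\tau|\nabla Sf|^2+A^2\tau^3|\partial_xSf|^2\le C\,S(f^2),\tag{3.5}$$
$$\|\nabla Sf\|_\infty\le C\tau^{-\frac12-\frac1q}\|f\|_q\qquad(1\le q\le\infty),\tag{3.6}$$
$$\|\mathcal RSf\|_\infty\le C\tau^{-\frac1q}\|f\|_q\quad(1\le q<\infty),\qquad\|\mathcal R\mathcal I_s^tH\|_\infty\le C\tau^{\frac14}\sup\|H\|_4.\tag{3.7}$$
*If also $A\tau^{3/2}\le1$, then*
$$\|Sf\|_4\le\tfrac14\|f\|_4+C(A\tau^2)^{-3/4}\|f\|_1.\tag{3.8}$$
*If $(\tau+A\tau^2)\sup\|\nabla u\|_\infty\le\varepsilon_0$, then*
$$\|S\partial_xf\|_1\le C\tau^{-1/2}\|f\|_1.\tag{3.9}$$

*Proof.* By approximation we may assume that $u$ is smooth in space and $f\in C_c^\infty$. Put $F=S(s+\rho,s)f$, $X=A\rho\,\partial_xF$ and $Y=\partial_yF$. Then
$$\mathcal L\partial_xF=-\partial_xu\cdot\nabla F,\qquad\rho\mathcal LX=X-A\rho^2\partial_xu\cdot\nabla F,\qquad\rho\mathcal LY=-X-\rho\,\partial_yu\cdot\nabla F.$$
Let $Q=5F^2+\rho|\nabla F|^2+\rho(X+2Y)^2$. Using $\mathcal L(h^2)=2h\mathcal Lh-2|\nabla h|^2$ and admissibility, we find
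$$\begin{aligned}\mathcal LQ&\le-9|\nabla F|^2+(X+2Y)^2-2XY-2X(X+2Y)+C\varepsilon_0(|\nabla F|^2+X^2)\\&\le-3|\nabla F|^2-\tfrac12X^2+C\varepsilon_0(|\nabla F|^2+X^2)\le0.\end{aligned}$$
The function $Q$ is bounded and the drift is Lipschitz. The maximum principle gives $Q(t)\le5S(f^2)$, which proves (3.5).

It follows that, for $2\le q\le\infty$,
$$\tau^{1/2}\|\nabla Sf\|_q+A\tau^{3/2}\|\partial_xSf\|_q\le C\|f\|_q.\tag{3.10}$$
Using (3.1) on the first half of the interval and (3.10) on the second gives (3.6).

For $4\le q<\infty$, Morrey's inequality on discs of radius $\tau^{1/2}$ gives
$$\|\mathcal RF\|_\infty\le C\tau^{-1/q}\big(\|F\|_q+\tau^{1/2}\|\nabla F\|_q\big).$$
This proves the first part of (3.7) for $q\ge4$. Smaller $q$ follow by halving the interval, and the second part follows from (3.4) and (3.2).

For (3.8), let $F_\eta$ be the average of $Sf$ over rectangles with sides $\eta A\tau^{3/2}$ in $x$ and $\eta\tau^{1/2}$ in $y$. By (3.10), $\|Sf-F_\eta\|_4\le C\eta\|f\|_4$. By Young's convolution inequality, $\|F_\eta\|_4\le(\eta^2A\tau^2)^{-3/4}\|f\|_1$. Now fix $\eta$ small.

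Finally, the adjoint $S^*$ is the solution operator for the drift $-v(t-\rho)$. Under the last hypothesis, the proof of (3.5) applies to it with $-A$ in place of $A$. Thus $\|\partial_xS^*f\|_\infty\le C\tau^{-1/2}\|f\|_\infty$, and (3.9) follows by duality. ∎

### 3.3. Consequences for the coupled system

**Lemma 3.3.** *Suppose $\tau\le1$ and $\|n\|_4\le\mu^{3/4}$ on $[s,t]$. Then*
$$\|n(t)\|_\infty\le C\tau^{-1/4}\mu^{3/4}\big(1+\tau^{1/2}\sup\|\nabla c\|_\infty\big).\tag{3.11}$$
*If $[s,t]$ is admissible, then*
$$\|\nabla c(t)\|_\infty\le C\tau^{-1/2}\|c(s)\|_\infty+CL\mu^{1/2}.\tag{3.12}$$
*If in addition $A\tau^{3/2}\le1$ and $\tau^{1/2}\sup\|\nabla c\|_\infty\le\frac18$, then*
$$\|n(t)\|_4\le\tfrac12\mu^{3/4}+CL(A\tau^2)^{-3/4}.\tag{3.13}$$

*Proof.* We have $n(t)=S(t,s)n(s)-\mathcal I_s^t(n\nabla c)$. Thus (3.1) and (3.3) give (3.11), while (3.8) and (3.2) give (3.13). For (3.12), apply (3.6) in Duhamel's formula for $c$. The source contributes at most
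$$C\int_0^\infty\min\{\mu^{3/4}\rho^{-3/4},M\rho^{-3/2}\}\,d\rho\le CM^{1/3}\mu^{1/2}.\qquad∎$$

The next lemma exploits the divergence form of the equation for the mean flow. For the long-time behaviour of unforced flows on the cylinder, see Gallay–Slijepčević [10].

**Lemma 3.4.** *Let $N\ge1$ and $\|n\|_2\le N$ on $[t_1,T]$. If $t\in[t_1+1,T]$ and $\|\omega(s)\|_2^2\le\|\omega(t)\|_2^2+1$ for all $s\in[t_1,t]$, then*
$$\|\omega(t)\|_2\le\big\|e^{(t-t_1)\partial_y^2}\omega_0(t_1)\big\|_2+CN^{5/3}.\tag{3.14}$$
*In all cases, $\sup_{[t_1,T]}\|\omega\|_2\le\|\omega(t_1)\|_2+CN^{5/3}$.*

*Proof.* From (1.3),
$$\tfrac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2\le N^2.\tag{3.15}$$
The hypothesis on $t$ therefore gives
$$\int_s^t\|\nabla\omega\|_2^2\le N^2(1+t-s)\qquad(t_1\le s\le t).\tag{3.16}$$
Choose $t'\in[t-1,t]$ with $\|\nabla\omega(t')\|_2^2\le2N^2$. By (3.15), $\|\omega(t)\|_2\le\|\omega(t')\|_2+N$. For $h\ge1$, Plancherel's theorem gives
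$$\big\|\omega(t')-e^{h\partial_y^2}\omega_0(t')\big\|_2\le Ch^{1/2}N.$$

The zero mode solves $(\partial_t-\partial_y^2)\omega_0=-\partial_y^2(u_{1,\neq}u_{2,\neq})_0$, and $\|(u_{1,\neq}u_{2,\neq})_0\|_1\le C\|\nabla\omega\|_2^2$. In one dimension, $\partial_y^2e^{\rho\partial_y^2}$ maps $L^1$ to $L^2$ with norm $C\rho^{-5/4}$. Since $h+t'\ge t$,
$$\big\|e^{h\partial_y^2}\omega_0(t')\big\|_2\le\big\|e^{(t-t_1)\partial_y^2}\omega_0(t_1)\big\|_2+C\int_{t_1}^{t'}\frac{\|\nabla\omega(s)\|_2^2}{(h+t'-s)^{5/4}}\,ds.$$
Splitting $h+t'-s$ dyadically and using (3.16), we bound the integral by $Ch^{-1/4}N^2$. The choice $h=N^{4/3}$ proves (3.14).

For the last assertion, let $t$ maximize $\|\omega\|_2$ on $[t_1,T]$. Use (3.14) if $t\ge t_1+1$, and (3.15) otherwise. ∎

## 4. Proof of Proposition 2.1

By interpolation, $\|n(t)\|_2\le L\theta(t)^{-1/2}$.

**I. Estimate of $c$.** We have
$$c(t)=e^{-t}S(t,0)c_{\rm in}+\int_0^te^{-\rho}S(t,t-\rho)n(t-\rho)\,d\rho.\tag{4.1}$$
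Use (3.1) with $q=4$ for $\rho\le\theta(t)/2$, and with $q=1$ otherwise. This gives
$$\|c(t)\|_\infty\le L+C+CM\int_{\theta(t)/2}^te^{-\rho}\max\{1,\rho^{-1}\}\,d\rho\le CL\log(2+A\bar t).$$

**II. The velocity for $t\le1/A$.** The bound $\theta(t)\|\nabla u(t)\|_\infty\le\varepsilon_0/2$ holds for small $t$, and (2.3) improves it to $2\delta\le\varepsilon_0/4$. By continuity we may assume it on $(0,T]$. Every interval of length at most $1/A$ is then admissible.

Write $\omega(t)=S(t,0)\omega_{\rm in}+\omega^b(t)$, where
$$\omega^b(t)=-g\int_0^tS(t,s)\partial_xn(s)\,ds.$$
Let $t\le1/A$. Estimate (3.9) applies on $[s,\min\{2s,t\}]$, so
$$\|\omega^b(t)\|_1\le CM\int_0^t\min\{s,t-s\}^{-1/2}ds\le CLt^{1/2}.$$
Restarting at time $t/2$ and using (3.1), (3.2) and (3.7), we obtain
$$\|\omega^b(t)\|_2\le CL,\qquad\|\mathcal R\omega^b(t)\|_\infty\le CLt^{-1/2}.\tag{4.2}$$
Also $\|\mathcal RS(t,0)\omega_{\rm in}\|_\infty\le C\varepsilon A(At)^{-1/p}$ by (3.7). Since $p\ge2$ and $A\ge\varepsilon^{-1}$,
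$$\|\nabla u(t)\|_\infty\le CL\varepsilon^{1/2}A(At)^{-1/2}.$$
This proves (2.3) for $t\le1/A$.

**III. The velocity for $t\ge1/A$.** After time $t_0=1/(4A)$ we have $\|n\|_2\le2LA^{1/2}$. Lemma 3.4 and (4.2) give, on $(0,T]$,
$$\|\omega(t)\|_2\le\varepsilon A^{1-1/p}+CL^2A^{5/6}\le A.\tag{4.3}$$
For $2\le r<\infty$, estimates (3.1), (3.3) and (3.7) yield
$$\|\omega(s)\|_r\le C\|\omega(s-\tfrac12)\|_2+C\sup_{[s-1/2,s]}\|n\|_2\qquad(s\ge1),\tag{4.4}$$
$$\|\nabla u(t)\|_\infty\le CA^{1/r}\big\|\omega(t-\tfrac1{2A})\big\|_r+CA^{-1/4}\sup_{[t-1/(2A),t]}\|n\|_4\qquad(t\ge1/A).\tag{4.5}$$

Take $r=12p=1/\gamma$. For $1/(2A)\le s\le1$, restarting at $t_0$ and using (3.1), (3.3) and (4.2) gives $\|\omega^b(s)\|_r\le CLA^{1/2}$. We combine this with (3.1) for the free part, and use (4.3)–(4.4) when $s\ge1$. The result is
$$\|\omega(s)\|_r\le C\varepsilon A^{1-\frac1p}\,\bar s^{\,\frac1r-\frac1p}+CL^2A^{5/6}\qquad\big(s\ge\tfrac1{2A}\big).$$
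Insert this into (4.5). Since $\frac56+\gamma\le1-\gamma-\frac1{12}$,
$$\|\nabla u(t)\|_\infty\le C\varepsilon A(A\bar t)^{-11\gamma}+CL^2A^{\frac56+\gamma}\le CL^2\varepsilon^{1/12}A(A\bar t)^{-\gamma}.$$
For large $\kappa$ we have $CL^2\varepsilon^{1/12}\le\delta$, and the proof is complete. ∎

## 5. Proof of Proposition 2.2

Since $\nu\le A$, Proposition 2.1 applies. It already gives the bounds for $\|c\|_\infty$ and $\|\nabla u\|_\infty$ in (1.6).

### 5.1. The initial layer $t\le T_1$

Take $\kappa$ so large that $T_1\le1$ and $4\delta K^2\le\varepsilon_0$. By (2.3),
$$K\|\nabla u(s)\|_\infty\le\tfrac12\varepsilon_0(sT_1)^{-1/2}\qquad(s\le T_1).\tag{5.1}$$
As $s+As^2\le2Ks$, the interval $[0,t]$ is admissible for $t\le T_1$. Apply (3.6) to (4.1), with $q=4$ for $\rho\le t/2$ and $q=1$ otherwise. This gives
$$\|\nabla c(t)\|_\infty\le CLt^{-1/2}\qquad(t\le T_1).\tag{5.2}$$

Fix $t\le T_1$ and extend the solution periodically to $\mathbb R^2$. Put
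$$R=Lt^{1/2},\qquad\Psi(x,y)=\Big(1+\frac{x^2}{K^2R^2}+\frac{y^2}{R^2}\Big)^{-2}.$$
Then
$$R|\nabla\Psi|+R^2|\Delta\Psi|+K|y\,\partial_x\Psi|+K^{-1}|(x,y)|\,|\nabla\Psi|\le C\Psi.$$
Let $Z(s;z)$ be the trajectory of $v$ starting at $z$, and let $\psi(s,\cdot)=\Psi(\cdot-Z(s;z))$. By (5.1), for $s\le t$,
$$|D_s\psi|\le C\big(A/K+K\|\nabla u(s)\|_\infty\big)\psi\le C(st)^{-1/2}\psi.$$
The function $f=n\psi\ge0$ solves $\mathcal Lf=-\nabla\cdot(bf)+Vf$, where
$$b=\nabla c+\frac{2\nabla\psi}\psi,\qquad V=\frac{D_s\psi+\Delta\psi+\nabla c\cdot\nabla\psi}\psi.$$
By (5.2), $|b|\le CLs^{-1/2}$ and $|V|\le C(st)^{-1/2}$. In particular $\int_0^t\|V\|_\infty\,ds\le C$, so
$$\|f(s)\|_{L^1(\mathbb R^2)}\le C\mu(z),\qquad\mu(z):=\int_{\mathbb R^2}n_{\rm in}\Psi(\cdot-z).$$

Let $Y=\|f\|_4^4$. The $L^4$ energy estimate and the Gagliardo–Nirenberg inequality $Y^{4/3}\le C\|\nabla f^2\|_2^2\|f\|_1^{4/3}$ give
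$$Y'\le-C^{-1}\mu(z)^{-4/3}Y^{4/3}+CL^2t^{-1}Y\qquad\text{on }[t/4,t].$$
This is a linear differential inequality for $Y^{-1/3}$. Integrating it gives
$$\|f(s)\|_4\le C\mu(z)(L^2/t)^{3/4}\qquad(t/2\le s\le t).\tag{5.3}$$

Cover the plane by squares of side $A^{-1/2}$. Hypothesis (1.5) and the bound $RA^{1/2}\le LK^{1/2}$ imply
$$\sup\mu\le C\varepsilon(1+KRA^{1/2})(1+RA^{1/2})\le C\varepsilon K^2L^2.$$
Also $\int_\Omega\mu\,dz=CMKR^2$. The map $z\mapsto Z(t;z)$ preserves area on $\Omega$, so $\int_\Omega\|f(t)\|_4^4\,dz$ is a fixed positive multiple of $KR^2\|n(t)\|_{L^4(\Omega)}^4$. Integrating the fourth power of (5.3) in $z$ therefore gives
$$\|n(t)\|_4^4\le CM\big(\varepsilon K^2L^4/t\big)^3.$$
For large $\kappa$ this yields $\|n(t)\|_4\le\frac34t^{-3/4}$, as required.

Finally, apply (3.1) and (3.3) to the equation for $f$ on $[t/2,t]$. With (5.3), this gives
$$n(t,Z(t;z))\le\|f(t)\|_\infty\le CLt^{-1/4}\sup_{[t/2,t]}\|f\|_4\le CL^3\mu(z)/t.$$
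We have both $\mu\le1$ and $\mu\le CKL^2t\|n_{\rm in}\|_\infty$. Together with (5.2), this proves (1.6) for $t\le T_1$.

### 5.2. Iteration over windows for $t\ge T_1$

For $t\ge T_1/2$ put $\sigma=A^{-1}(A\bar t)^{\gamma/2}$, and let $\tau=L^k/A$. Since $A\bar t\ge K/2$, a large $k'$ ensures
$$A^{-1}\le\tau\le\sigma\le t/2,\qquad T_1/4\ge\nu^{-1}.$$
On $[t/2,t]$ we then have $\|n\|_4\le\nu^{3/4}$ and $\|\nabla u\|_\infty\le C\delta A(A\bar t)^{-\gamma}$. Hence $[t-\sigma,t]$ is admissible. By (3.12) and (2.3),
$$\tau^{1/2}\|\nabla c(t)\|_\infty\le CL^{1+k/2}(A\bar t)^{-\gamma/4}\log(2+A\bar t)+CL^{1-k/4}\le\tfrac18,\tag{5.4}$$
if first $k$ and then $k'$ are large.

Now let $t\ge T_1$. The interval $[t-\tau,t]$ is admissible, (5.4) holds on it, and $A\tau^{3/2}=L^{3k/2}A^{-1/2}\le1$. Therefore (3.13) gives
$$\|n(t)\|_4\le\big(\tfrac12+CL^{1-3k/8}\big)\nu^{3/4}\le\tfrac34\nu^{3/4}.$$
Moreover, (5.4) and (3.11) give $\|\nabla c(t)\|_\infty\le A^{1/2}$ and $\|n(t)\|_\infty\le CA$. This completes the proof. ∎

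## 6. Proof of Proposition 2.3

Fix $p,A,L$ and $B>0$. Consider all solutions that satisfy the hypotheses of the proposition and $\|u_{\rm in}\|_2+\|c_{\rm in}\|_2\le B$. For a quantity $X(t)$, let $[X]$ be the limit, as $T\to\infty$, of its supremum over $t\ge T$ and over all these solutions. A strict bound on $[X]$ thus holds for $X(t)$ after a time that depends only on $p,A,L,B$.

Set $\Lambda=L\log A$. Since $A\ge L^\kappa$, any fixed expression $C\Lambda^j$ is smaller than any fixed positive power of $A$ once $\kappa$ is large.

### 6.1. Eventual improvement of the bounds

Put
$$W=\big[\|\nabla u\|_\infty\big],\qquad W_1=\max\{W,A^{1/3}\},\qquad\nu_*=\big[\|n\|_4^{4/3}\big].$$
We know that $W\le\delta A$, $\nu_*\le\nu$ and $\|c\|_\infty\le C\Lambda$. Late intervals of length $\sigma=\frac12(\varepsilon_0/(AW_1))^{1/2}$ are admissible, and $A^{-1}\le\sigma\le A^{-2/3}$. By (3.12),
$$\big[\|\nabla c\|_\infty\big]\le C\Lambda\sigma^{-1/2}+CL\nu_*^{1/2}.$$
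Hence (3.13) applies at late times, with $\tau$ a small constant multiple of $\min\{\sigma\Lambda^{-2},(L^2\nu_*)^{-1}\}$. It gives
$$\nu_*\le\frac{CL^{4/3}}{A\tau^2}\le C\Lambda^6W_1+\frac{CL^6\nu_*^2}A.$$
Since $CL^6\nu/A\le\frac12$ for large $k$, we conclude that
$$\nu_*\le C\Lambda^6W_1,\qquad\big[\|n\|_2\big]\le C\Lambda^4W_1^{1/2}.\tag{6.1}$$

Next choose $t_1$ after which $\|\omega\|_2^2\le[\|\omega\|_2]^2+\frac12$ and $\|n\|_2\le[\|n\|_2]+1$. Apply (3.14) along a sequence of solutions and times $t\to\infty$ for which $\|\omega(t)\|_2\to[\|\omega\|_2]$. The first term on the right of (3.14) is at most $(t-t_1)^{-1/2}\|u(t_1)\|_2$, which tends to zero uniformly by (2.5). Thus
$$\big[\|\omega\|_2\big]\le C\Lambda^7W_1^{5/6}.$$
Now (4.4) and (4.5), with $r=100$, give
$$W\le C\Lambda^7A^{1/100}W_1^{5/6}\le A^{1/50}W_1^{5/6}.$$
This excludes $W\ge A^{1/3}$. Therefore $W_1=A^{1/3}$ and $W\le A^{\frac1{50}+\frac5{18}}<A^{0.3}$.

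Late intervals whose length is a small multiple of $A^{-0.65}$ are consequently admissible. By (3.12) and (6.1), $[\|\nabla c\|_\infty]\le C\Lambda^4A^{0.325}$. Then (3.11) with $\tau=A^{-2/3}$ gives $[\|n\|_\infty]\le C\Lambda^5A^{5/12}$. So there is $T_2=T_2(p,A,L,B)\ge1$ such that
$$\|\nabla u\|_\infty\le A^{0.3},\qquad\|\nabla c\|_\infty\le A^{0.33},\qquad\|n\|_\infty\le A^{0.42}\qquad(t\ge T_2).\tag{6.2}$$

### 6.2. Decay of the nonzero modes

Let $\tau=C_0A^{-2/3}$, with $C_0$ a large absolute constant, and let $t\ge T_2+\tau$. The interval $[t-\tau,t]$ is admissible by (6.2). Poincaré's inequality and (3.10) give
$$\big\|(S(t,t-\tau)f)_{\neq}\big\|_2\le\tfrac14\|f\|_2.\tag{6.3}$$
For $h\in\mathbb T$ write $\tilde f=f(x+h,y)$ and $f'=\tilde f-f$. These differences have zero average in $x$. They satisfy $\|u'\|_2\le\|\omega'\|_2$ and
$$\begin{aligned}\mathcal Ln'&=-\nabla\cdot(u'\tilde n+n'\nabla\tilde c+n\nabla c'),\\ \mathcal Lc'+c'&=n'-u'\cdot\nabla\tilde c,\\ \mathcal L\omega'&=-\nabla\cdot(u'\tilde\omega)-g\,\partial_xn'.\end{aligned}$$
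Define
$$E(t)=\max\big\{\|n'\|_2,\ A^{1/2}\|c'\|_2,\ A^{1/4}\|\omega'\|_2\big\},\qquad\bar E=\sup_{[t-\tau,t]}E.$$

By (6.2), the source in the equation for $c'$ has $L^2$ norm at most $2A^{0.08}\bar E$. The energy identity for $c'$ then gives
$$\|\nabla c'\|_{L^2(t-\tau,t;L^2)}\le CA^{-1/2}\bar E.$$
Project Duhamel's formulas onto the nonzero modes, and use (6.3), (3.2) and (6.2):
$$\begin{aligned}\|n'(t)\|_2&\le\big(\tfrac14+CA^{-1/3}(A^{0.17}+A^{0.33})+CA^{-0.08}\big)\bar E,\\ A^{1/2}\|c'(t)\|_2&\le\big(\tfrac14+CA^{0.58-2/3}\big)\bar E,\\ A^{1/4}\|\omega'(t)\|_2&\le\big(\tfrac14+CA^{-1/3}(A^{0.3}+A^{1/4})\big)\bar E.\end{aligned}$$
Hence $E(t)\le\frac12\bar E$ for large $\kappa$.

For $t\ge1/A$ we have $\|n\|_2\le LA^{1/2}$ and $\|\omega\|_2\le A$. By (4.1) and (3.1), also $\|c\|_2\le B+CM$. Iteration therefore gives $E(t)\le C_*2^{-t/\tau}$. Since $f_{\neq}=-\frac1{2\pi}\int_{\mathbb T}f'\,dh$, the decay in (1.7) follows.

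Finally, $u_2$ has no zero mode, so
$$\tfrac12\tfrac d{dt}\|u\|_2^2\le-A\int u_1u_2+g\int nu_2\le A\|\omega_{\neq}\|_2^2+\|n_{\neq}\|_2\|\omega_{\neq}\|_2.$$
The right side is integrable on $[1/A,\infty)$. Together with (2.5), this bounds $\|u\|_2$. ∎

## 7. Proof of Proposition 2.4

Let $G$ be the Green function of $1-\Delta$ on $\Omega_\lambda$, that is, the periodization of the planar Bessel kernel. Uniformly in $\lambda\ge1$,
$$\begin{gathered}0\le G\le\frac1{2\pi}\log_+\frac1{|z|}+C,\qquad|\nabla G|\le\frac C{|z|},\qquad\Big|\nabla G+\frac z{2\pi|z|^2}\Big|\le C\ \text{ on }B_2,\\ \|G\|_2+\|y\,\partial_xG\|_2+\|y\,\partial_xG\|_\infty\le C.\end{gathered}\tag{7.1}$$
We have $c=G*n+w$, where $w=G*f$ and $\|w\|_{H^2}\le C\|f\|_2$. Completing the square in $c$ gives
$$\mathcal F\ge\int n\log_+n-M-\frac12\int n\,G*n.\tag{7.2}$$
In this section a prime denotes evaluation at a second point $z'$.

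**I. Choice of the core.** If every disc of radius $1$ has mass at most $M/2$, put $\ell=1$. Otherwise choose $\ell<1$ with $\max_z\int_{B(z,\ell)}n=M/2$, and translate so that the maximum is attained at the origin. Define
$$\varrho(z)=\min\{1,\max\{\ell,|z|\}\},\qquad m(r)=\int_{B_r}n,\qquad\mathcal H=\int n\log_+(n\varrho^2).$$
Then
$$\int_{B(z,\varrho(z)/2)}n\le M/2\qquad\text{for every }z.\tag{7.3}$$
Indeed, this disc has radius at most $\ell$ if $\varrho(z)\le2\ell$, and is disjoint from $B_\ell$ otherwise.

**II. The interaction energy.** Since $\varrho$ is $1$-Lipschitz,
$$\log_+\frac1{|z-z'|}\le\log\frac1{\max\{\varrho,\varrho'\}}+\log_+\frac{\varrho}{2|z-z'|}+\log3.$$
With $\varphi(z)=\int n'\log_+\frac{\varrho}{2|z-z'|}\,dz'$, it follows that
$$\frac12\int n\,G*n\le\frac1{4\pi}\int_\ell^1m(r)^2\frac{dr}r+\frac1{4\pi}\int n\varphi+C.\tag{7.4}$$
Fix $\beta\in(M/8\pi,2)$. As in Brezis–Merle [5], Jensen's inequality and (7.3) give
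$$e^{2\beta\varphi(z)/M}-1\le\frac2M\int_{B(z,\varrho/2)}n'\Big(\frac\varrho{2|z-z'|}\Big)^\beta dz'.$$
On the domain of integration, $\frac12\varrho\le\varrho'\le\frac32\varrho$. By Fubini's theorem, $\int\varrho^{-2}(e^{2\beta\varphi/M}-1)\,dz\le C$. Apply the inequality
$$sb\le s\log_+s+e^b-1\qquad(s,b\ge0)\tag{7.5}$$
with $s=n\varrho^2$ and $b=2\beta\varphi/M$, divide by $\varrho^2$, and integrate. We obtain
$$\frac1{4\pi}\int n\varphi\le\frac M{8\pi\beta}\mathcal H+C.\tag{7.6}$$

**III. The entropy.** Writing $\log n=\log(n\varrho^2)+2\log(1/\varrho)$ on $\{\varrho<1\}$, we get
$$\int n\log_+n\ge\mathcal H+2\int_\ell^1m(r)\frac{dr}r-\int_{\{\varrho<1\}}n\log_+\frac1{n\varrho^2}.\tag{7.7}$$
The last integral vanishes if $\ell=1$. If $\ell<1$, let $r_*=\sup\{r\in[\ell,1]:m(r)\le8\pi\}$. Put $b=\log(\varrho/\ell)$ on $B_{r_*}$ and $b=\log(1/\varrho)$ on $B_1\setminus B_{r_*}$. Then
$$\int_{B_1}\varrho^{-2}e^{-b}\le\int_{B_1}(\ell\varrho^{-3}+\varrho^{-1})\le C,$$
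$$\int_{B_1}nb=\int_\ell^1|m(r)-m(r_*)|\frac{dr}r\le\int_\ell^1|m(r)-8\pi|\frac{dr}r.$$
Since $s\log_+(1/s)\le sb+e^{-b}$ for $b\ge0$, the last integral in (7.7) is at most the sum of these two bounds.

On $(\ell,1)$ we have $4\pi<m<16\pi$, and hence
$$2m-\frac{m^2}{4\pi}-|m-8\pi|\ge-5(m-8\pi)_+.$$
Combining (7.2), (7.4), (7.6) and (7.7) gives
$$\mathcal F\ge\Big(1-\frac M{8\pi\beta}\Big)\mathcal H-5\int_0^1(m(r)-8\pi)_+\frac{dr}r-C.\tag{7.8}$$

**IV. The excess mass.** For $0<r\le1$ put
$$h(z)=\frac r{r+|z|},\qquad\phi(z)=\zeta(z)h(z)z,\qquad I=\int_{B_1}nh,$$
where $\zeta\in C_c^\infty(B_2)$, $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Then $|\phi|\le\min\{r,\varrho\}$, and $|\nabla\phi|\le Cr$ outside $B_{1/2}$. On $B_1$ we have $\nabla\cdot\phi\le2h$.

For $z,z'\in B_1$, write $\phi-\phi'=h(z-z')+(h-h')z'$ and use $|h-h'|\le hh'|z-z'|/r$. This gives
$$\frac{(\phi-\phi')\cdot(z-z')}{|z-z'|^2}\ge h\Big(1-\frac{h'|z'|}r\Big)=hh'.$$
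We now symmetrize, as is usual for the parabolic–elliptic model [20]. By (7.1),
$$-\int n\,\phi\cdot\nabla G*n=-\frac12\iint nn'(\phi-\phi')\cdot\nabla G(z-z')\ge\frac{I^2}{4\pi}-Cr.$$
Pairs outside $B_1\times B_1$ contribute $O(r)$ here, because they are either at distance at least $\frac12$ or joined by a segment outside $B_{1/2}$.

Testing the identity $n\xi=\nabla(n-1)_+-n\nabla G*n-n\nabla w$ with $\phi$, we find
$$\frac{I^2}{4\pi}\le2I+Cr(1+\mathcal D^{1/2})+r^{1/2}\int_{B_2}\varrho^{1/2}n|\nabla w|.\tag{7.9}$$
If $f\ne0$, Trudinger's inequality gives $\int_{B_2}\exp(|\nabla w|/\|f\|_2)\le C$. Moreover,
$$\varrho^{1/2}n\log_+n\le n\log_+(n\varrho^2)+Cn.$$
By (7.5), the last integral in (7.9) is therefore at most $C\|f\|_2(1+\mathcal H)$.

Set $J=(1+\mathcal D^{1/2})(1+\mathcal H)$. Then (7.9) gives $I\le8\pi+Cr^{1/2}J$. For $s\le1$ we have $m(s)\le(1+s/r)I\le I+Ms/r$. Taking $r=s^{2/3}$, we get
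$$(m(s)-8\pi)_+\le\min\{M,Cs^{1/3}J\}.$$
The integral in (7.8) is thus at most $C\log(2+\mathcal D)+C\log(2+\mathcal H)$. The positive multiple of $\mathcal H$ in (7.8) absorbs the second logarithm, up to a constant. This proves (2.6). ∎

## 8. Proof of Theorem 1.3

**I. The profiles.** Let $\chi\in C_c^\infty(B_1)$ be a probability density, and put $\chi_r=r^{-2}\chi(\cdot/r)$. For small $r$ set
$$n_*=M\chi_r,\qquad c_*=\chi_r*\Big(\frac M{2\pi}\log_+\frac1{2\max\{|z|,2r\}}\Big).$$
Then $c_*=\frac M{2\pi}\log\frac1{4r}$ on $B_r$ and $\|\nabla c_*\|_2^2\le\frac{M^2}{2\pi}\log\frac1{4r}$. Also $\|c_*\|_2\le C$, uniformly in $r$. Hence
$$\mathcal F(n_*,c_*)\le\Big(2M-\frac{M^2}{4\pi}\Big)\log\frac1r+C.$$
Since $M>8\pi$, we can fix $r$ so that $\|n_*\|_\infty\ge2$ and $\mathcal F(n_*,c_*)\le-K_0$, where $K_0=K_0(M)$ is chosen below. The constants in the rest of the proof do not depend on $r$.

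Part (1) follows from Corollary 1.2 with $p=2$ and from (1.6).

For parts (2) and (3), let $A\le\lambda^2$ and suppose that $T_{\max}>\lambda^{-2}$. Replace $(n,c,u)$ by $(\lambda^{-2}n,c,\lambda^{-1}u)(t/\lambda^2,z/\lambda)$. We obtain a solution on $[0,1]\times\Omega_\lambda$ with data $(n_*,c_*,0)$. Its shear amplitude is $\alpha=A/\lambda^2\le1$, its buoyancy is $\tilde g=g/\lambda$, and its signal solves $\mathcal Lc+\lambda^{-2}c=n$. By (3.1), $\|c\|_2\le C$ on $[0,1]$. Put
$$\bar n=\sup_{[0,1]}\|n\|_\infty\in[2,\infty).$$

**II. The energy balance.** We have
$$D_tn=\nabla\cdot\big(n\xi+\nabla\min\{n,1\}\big),\qquad D_tc=-f+(1-\lambda^{-2})c.$$
Since $\nabla\log_+n\cdot\nabla\min\{n,1\}=0$ almost everywhere,
$$\begin{aligned}\frac{d\mathcal F}{dt}+\mathcal D={}&\int\min\{n,1\}(n+f-c)+(1-\lambda^{-2})\int fc\\&-\alpha\int\partial_xc\,\partial_yc+\int\Delta c\,(u\cdot\nabla c).\end{aligned}\tag{8.1}$$
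The first two terms on the right are at most $C(1+\mathcal D^{1/2})$.

For the shear term, note that the Fourier multiplier $\xi_1\xi_2(1+|\xi|^2)^{-2}$ has kernel $\Gamma=\frac12y\,\partial_xG$. Therefore
$$\int\partial_xc\,\partial_yc=\int n\,\Gamma*n+2\int n\,\Gamma*f+\int\partial_xw\,\partial_yw.$$
Here $\|\nabla w\|_2^2\le\|w\|_2\|f\|_2$ and $\|w\|_2\le\|c\|_2+M\|G\|_2\le C$. By (7.1), the shear term is also bounded by $C(1+\mathcal D^{1/2})$.

For the last term, incompressibility gives
$$\int\Delta c\,(u\cdot\nabla c)=\int nu\cdot\xi-\int f\,u\cdot\nabla c\le\|u\|_\infty\big(M^{1/2}+\|\nabla c\|_2\big)\mathcal D^{1/2}.$$
By (7.1), $\|n\|_{H^{-1}}^2=\int n\,G*n\le C\log\bar n$. Whenever $\mathcal F\le0$ we have $\frac12\|c\|_{H^1}^2\le\int nc$, and so $\|c\|_{H^1}^2\le C\log\bar n$. Thus, as long as $\mathcal F\le0$,
$$\frac{d\mathcal F}{dt}\le-\frac12\mathcal D+C_1+C\|u\|_\infty^2\log\bar n.\tag{8.2}$$

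**III. The flow generated by buoyancy.** The kinetic energy satisfies
$$\tfrac12\tfrac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le\|u\|_2^2+\tilde g\|n\|_{H^{-1}}\|u\|_{H^1}.$$
Since $u(0)=0$, this gives $\int_0^1\|u\|_{H^1}^2\,dt\le C\tilde g^2\log\bar n$. By (3.2), $\|\nabla u\|_4\le C\|\omega\|_4\le C\tilde g\bar n$.

Comparing $u$ with its averages on discs of radius $\bar n^{-2}$, as in the Brezis–Gallouët inequality [4], we have
$$\|u\|_\infty\le C(\log\bar n)^{1/2}\|u\|_{H^1}+C\bar n^{-1}\|\nabla u\|_4.$$
The integral over $[0,1]$ of the last term in (8.2) is therefore at most $C_2\tilde g^2\log^3\bar n$.

**IV. Conclusion.** Suppose that
$$C_2\tilde g^2\log^3\bar n\le1.\tag{8.3}$$
If $K_0>C_1+1$, then (8.2) and continuity show that $\mathcal F<0$ on $[0,1]$, and that
$$-\mathcal F(t)\ge Y(t):=K_0-C_1-1+\frac12\int_0^t\mathcal D\,ds.$$
Proposition 2.4 gives $2Y'\ge e^{Y/C_M}-2$. If $K_0=K_0(M)$ is large, this forces $Y$ to become infinite before time $1$. That is impossible, because $\mathcal F$ is bounded on $[0,1]$. Hence (8.3) fails.

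For $g>0$, the failure of (8.3) is the inequality in part (3), after undoing the scaling.

For $g=0$, (8.3) holds trivially, so we must have $T_{\max}\le\lambda^{-2}$. In this case $u\equiv0$. If $n$ stayed bounded, then (4.1) and (3.6) would bound $c$ in $W^{1,\infty}$ near $T_{\max}$, contradicting the continuation criterion. This proves part (2). ∎
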